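# Is there a good digraph width measure beyond clique-width?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph width measure is *powerful* if all MSO₁-definable problems are solvable in polynomial time on digraphs of bounded width. Directed clique-width is powerful, and we show that little lies beyond it. Our main result is a polynomial grid theorem for definability: two fixed MSO₁ formulas with a parity predicate define, after a suitable vertex labelling, the rows and columns of a $k\times k$ array in *every* digraph of clique-width at least $k^c$. Here $c$ is an absolute constant. Parity is not needed when the clique-width is polynomial in the number $n$ of vertices. Both results are new for undirected graphs too. Under non-uniform hardness assumptions, every powerful measure that tolerates pendant vertices therefore bounds the clique-width by $n^{o(1)}$. If the measure also handles parity, the bound becomes $(\log n)^{O(1)}$, which is optimal up to the exponent. This gives a clique-width counterpart of the lower bounds of Kreutzer and Tazari.

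## 1 Introduction

Two meta-theorems account for much of the success of graph width parameters. Problems definable in MSO₂ are tractable on graphs of bounded treewidth [3]. Problems definable in MSO₁ are tractable on graphs and digraphs of bounded clique-width [4], even with vertex labels and a predicate for the parity of a set [5]. The logic with this predicate is called C₂MSO₁.

Ganian, Hliněný, Kneis, Meister, Obdržálek, Rossmanith and Sikdar [8] asked which digraph width measures can be equally useful. They call a measure *powerful* if it makes all MSO₁ problems tractable. They proved that, unless P = NP, a powerful and efficiently orientable measure that is monotone under directed topological minors must bound the treewidth. Clique-width and the equivalent bi-rank-width [14] escape this theorem, and [8] regards the latter as the best known candidate for a good measure. Whether a much more general powerful measure exists was left open.

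For sparse graphs the corresponding question is well understood. Kreutzer [17] and Kreutzer and Tazari [18] showed, under complexity and closure assumptions, that tractability of MSO₂ forces polylogarithmic treewidth. Ganian et al. [9] obtained a version for labelled MSO₁ on subgraph-closed classes. These proofs rest on the fact that *polynomial* treewidth forces a large grid-like structure [24, 1]. Kreutzer and Tazari [18, Section 8] ask for similar results on clique-width.

The obstacle has been quantitative. Courcelle and Oum [5] proved that C₂MSO₁ defines arbitrarily large grids in every class of unbounded clique-width. Their proof uses the grid theorem for binary matroids [10], and the grid theorem for vertex-minors [11] gives another route. To our knowledge, neither theorem is known with a polynomial bound. The grids they provide are too small, relative to the graph, to yield such lower bounds. Without parity, grids were defined in several particular classes by Dawar and Sankaran [6].

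We bypass both grid theorems. A *board of order $k$* is a $k\times k$ array of vertices with the relations "same row" and "same column". Two more labels on a board encode any $k$-vertex graph. We prove the following.

- Two fixed C₂MSO₁ formulas define a board of order $k$ in every digraph of clique-width at least $k^c$ (Theorem 6.3).
- For each $\varepsilon>0$, two fixed MSO₁ formulas define a board of order $n^{\Omega(1)}$ in every large $n$-vertex digraph of clique-width at least $n^\varepsilon$ (Theorem 6.2).
- Under non-uniform hardness assumptions, a class on which labelled MSO₁ is tractable has clique-width $n^{o(1)}$. For C₂MSO₁ the bound is polylogarithmic (Theorem 6.4). No closure or constructibility property of the class is required.

The last statement applies to every powerful measure that remains bounded when pendant vertices are added. Our hardness assumptions are stronger than P ≠ NP. In exchange, monotonicity and orientability are no longer needed, so dense measures are covered.

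The paper has four main parts. Section 3 explains why a powerful measure must exclude large boards. Section 4 finds a board whenever a set of vertices carries many different neighbourhoods. Section 5 shrinks any digraph to a size polynomial in its rank-width, and this is the only use of parity. Section 6 combines these results and examines their optimality. Supplementary proofs are in the Appendix.

## 2 Definitions and notation

Digraphs are finite and loopless, and may contain opposite arcs. Undirected graphs are treated as symmetric digraphs. We write $U(D)$ for the underlying graph of $D$ and $\mathrm{cw}(D)$ for its directed clique-width. The treewidth of $D$ is that of $U(D)$.

Following Kanté and Rao [14], we encode a digraph on $V$ by a $V\times V$ matrix $A$ over the field $\mathbb F=\{0,1,\omega,\omega^2\}$. The entry $A[u,v]$ is $0$ if $u,v$ are non-adjacent, $1$ if both arcs are present, $\omega$ if only $(u,v)$ is, and $\omega^2$ if only $(v,u)$ is. Thus digraphs correspond exactly to the zero-diagonal matrices that are Hermitian for the conjugation $a\mapsto a^2$. The *trace* of a vertex $x$ on $R\subseteq V$ is the row $A[x,R]$.

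The *cut-rank* $\rho(X)=\operatorname{rank}A[X,V\setminus X]$ is symmetric and submodular [14]. Each edge of a subcubic tree with leaf set $V$ determines a cut $(X,V\setminus X)$. The *rank-width* $\mathrm{rw}(D)$ is the minimum, over such trees, of the largest cut-rank of these cuts. For disjoint $S,Y\subseteq V$ put
$$\kappa(S,Y)=\min\{\rho(X):S\subseteq X\subseteq V\setminus Y\}.$$
A set $Z$ is *well-linked* if $\kappa(X,Z\setminus X)\ge\min(|X|,|Z\setminus X|)$ for all $X\subseteq Z$.

We use two published structural theorems. The first is proved in [22] for all integer-valued symmetric submodular functions that vanish on $\emptyset$ and are at most 1 on singletons. The second is the polynomial grid theorem, stated for subdivided walls.

**Theorem 2.1 (Oum and Seymour [22]).** *Let $z\ge2$. If $\mathrm{rw}(D)>z$, then $D$ has a well-linked set of size $z$. If $D$ has such a set, then $\mathrm{rw}(D)\ge z/3$.*

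**Theorem 2.2 (Chekuri and Chuzhoy [1]).** *There is $a>0$ such that every graph of sufficiently large treewidth $w$ has a subgraph of maximum degree 3 and treewidth at least $w^a$ with the following property. It contains two families, each of at least $w^a$ disjoint paths, and every path of one family meets every path of the other.*

**Proposition 2.3 (folklore, cf. [22, 23]).**

*a) Every digraph $D$ has a set of at most $\mathrm{rw}(D)$ vertices on which at least $\mathrm{cw}(D)/2$ different traces occur.*

*b) For every graph $G$ of treewidth $w$ there is a subcubic tree with leaf set $V(G)$ such that, for each of its cuts, the crossing edges of $G$ are covered by at most $w+1$ vertices.*

The logic MSO₁ quantifies over vertices and vertex sets and has the predicate $\mathit{arc}(u,v)$. The logic C₂MSO₁ can also state that a set has even size. A *labelled* digraph carries a fixed number of distinguished vertex sets, its *labels*, which formulas may mention.

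## 3 What a powerful measure must exclude

A *digraph width measure* $\delta$ maps digraphs to non-negative integers.

**Definition 3.1.** The measure $\delta$ is *powerful* [8] if every MSO₁ property of digraphs has an XP algorithm with parameter $\delta$. It is *parity-powerful* if this holds for C₂MSO₁. It is *leaf-stable* if $\delta(D')$ is bounded by a function of $\delta(D)$ whenever $D'$ arises from $D$ by adding new vertices, each incident only with one arc that comes from $V(D)$.

Leaf-stability is a mild demand. Treewidth, directed treewidth, DAG-width, Kelly-width, clique-width and bi-rank-width all satisfy it. We use it only to encode labels.

A class $\mathcal C$ is *tractable* for a logic if each sentence of that logic can be decided in polynomial time on labelled members of $\mathcal C$.

**Proposition 3.2.** *If $\delta$ is leaf-stable and powerful, then each class $\{D:\delta(D)\le b\}$ is tractable for MSO₁. The same holds for parity-powerful measures and C₂MSO₁.*

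**Definition 3.3.** A *board of order $k$* consists of distinct vertices $w_{ij}$, for $1\le i,j\le k$, and two equivalence relations on them: equality of the first index and equality of the second index. Two formulas $\varphi_1(x,y),\varphi_2(x,y)$ *define a board* in $D$ if they define exactly these relations under some labelling of $D$.

Let $s(k)$ be the least size of a Boolean circuit deciding 3-colourability of $k$-vertex graphs.

**Proposition 3.4.** *Let $\mathcal C$ be tractable for one of our two logics, and fix two formulas of that logic. If they define a board of order $k$ in an $n$-vertex member of $\mathcal C$, then $s(k)\le n^{O(1)}$.*

It is essential that the formulas do not grow with $k$, so we adopt the following convention. In each statement below, *definable* means defined under some labelling by formulas that depend only on the constants $\varepsilon$ or $\eta$ of the statement. The same goes for the number of labels and for the meaning of *large*. The logic is MSO₁ unless we say otherwise.

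Definitions can be composed. Finitely many alternative formulas can be merged into one, with labels selecting the alternative. One more label restricts a board to any smaller order.

## 4 Boards from many neighbourhoods

This section proves that a digraph without a large definable board has few traces on every set.

**Theorem 4.1.** *For every $\eta>0$ there is $\gamma>0$ such that the following holds for large $n$. If $D$ has at most $n$ vertices, and at least $|R|\,n^\eta$ different traces occur on some non-empty set $R$, then $D$ has a definable board of order at least $n^\gamma$.*

The closest earlier result is that monadically dependent classes have almost linear neighbourhood complexity [7]. Here we need a board of polynomial order from fixed formulas, and no bound on the VC-dimension is available. We proceed through three lemmas.

The first concerns sparse digraphs. Its difficulty is that the degrees are unbounded, so a fixed number of labels cannot in general select a given set of arcs.

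**Lemma 4.2.** *For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for large $n$. Every digraph $H$ with at most $n$ vertices, out-degrees at most $n^\gamma$ and treewidth at least $n^\varepsilon$ has a definable board of order at least $n^\gamma$.*

*Proof.* Theorem 2.2 gives two families of $g\ge n^\beta$ disjoint paths in $U(H)$, where $\beta=a\varepsilon$. Put $c=\lceil2/\beta\rceil$, choose $\gamma$ with $(2c+1)\gamma<\beta/2$, and let $k=\lceil n^\gamma\rceil$. We choose $k$ paths from each family so that lying on the same chosen path of that family is definable. One vertex from each of the $k^2$ intersections then gives a board.

Fix one family. Form $H^+$ from $H$ by adding both orientations of all edges of its paths. Let $N_r(v)$ be the set reachable from $v$ in at most $r$ steps of $H^+$. Then $|N_{2c}(v)|\le b:=(n^\gamma+3)^{2c}$.

Choose $k$ of the paths uniformly at random. The probability that $N_{2c}(v)$ meets more than $c$ of them is at most
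$$(bk/g)^{c+1}\le n^{-\beta(c+1)/2}<1/n.$$
Fix a choice for which this happens for no $v$, and number the chosen paths.

For $v$ on a chosen path, let $S_r(v)$ be the set of chosen paths meeting $N_r(v)$. The $c+1$ sets $S_0(v)\subseteq S_2(v)\subseteq\dots\subseteq S_{2c}(v)$ have sizes between 1 and $c$. Hence there is an odd $r=r(v)<2c$ with
$$S_{r-1}(v)=S_r(v)=S_{r+1}(v).$$
Let $\chi_r(v)$ record the size of $S_r(v)$ and the place of the path of $v$ in the increasing enumeration of $S_r(v)$. Boundedly many labels store $r(v)$ and all $\chi_r(v)$ with $r\le2c$.

Call an arc $(v,u)$ of $H$ *good* if both ends lie on chosen paths and $\chi_r(u)=\chi_r(v)$ for $r=r(v)$. This condition is definable. For every arc $(v,u)$ with both ends on chosen paths,
$$S_r(u)\subseteq S_{r+1}(v)=S_r(v).$$
If the arc is good, the two sets have equal size and so coincide. The recorded places then show that $u$ and $v$ lie on the same path.

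Conversely, suppose $uv$ is an edge of a chosen path. Then $(u,v)$ is an arc of $H^+$, so $S_r(v)=S_{r-1}(v)\subseteq S_r(u)$, and the arc $(v,u)$ is good. Thus the chosen paths are the vertex sets of the weak components formed by good arcs. Connectivity is expressible in MSO₁. □

For the rest of the section, $R$ is a set of vertices called *positions*, and $Q$ is a set of vertices, called *words*, with distinct traces on $R$. A set $P\subseteq Q$ *separates* positions $r,r'$ if $A[P,r]\ne A[P,r']$. Non-separation is an equivalence relation on $R$. Its classes are the *$P$-classes*, and $t(P)$ denotes their number.

A *system of cells* is a family of disjoint non-empty subsets of $Q$ for which "same cell" is definable. For instance, equality of traces on a set $R_0\subseteq R$ partitions $Q$ into *$R_0$-cells*, and any subfamily of these is a system. In formulas, a cell is represented by one labelled member.

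Given a system and a set $R^*\subseteq R$, let $J(R^*)$ be the bipartite graph joining a cell $P$ to $r\in R^*$ when the $P$-class of $r$ contains no other element of $R^*$. A *pointer* is a partial function from cells to positions whose pairs are edges of $J(R^*)$.

**Lemma 4.3.** *Every pointer is definable. Moreover, for some $R^*$ the graph $J(R^*)$ has at least $\sum_P t(P)/(8\log_2(4|R|))$ edges, where the sum is over the cells.*

*Proof.* For a pointer $f$, label $R^*$, and label each word $x$ of each cell $P$ in the domain by $A[x,f(P)]$. Then $f(P)$ is the unique $r\in R^*$ such that $A[x,r]$ equals the label of $x$ for all $x\in P$.

The second claim is the isolation argument of [25]. Choose $j$ uniformly from $\{1,\dots,\lceil\log_2|R|\rceil+1\}$, and put each position in $R^*$ independently with probability $p=2^{-j}$. For a class of size $m$, some value of $j$ gives $1/4<mp\le1/2$. For that value, the class meets $R^*$ exactly once with probability $mp(1-p)^{m-1}\ge1/8$. Take expectations. □

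The next lemma treats the case of very few positions. We first make every binary relation on a suitable set of positions definable, and then use such relations to hash the words. Building definable structure from a small set of coordinates goes back to the work of Kaufmann and Shelah on random structures [15].

**Lemma 4.4.** *If $N=|Q|$ is large and $N\ge|R|^{360}$, then there is a definable board of order at least $N^{1/9}$.*

*Proof.* Choose a non-empty $W\subseteq Q$ maximizing $|W|/t(W)^{180}$, and put $t=t(W)$. Then $|W|\ge t^{180}\sqrt N$. Keep one position from each $W$-class, so that $|R|=t$. The words of $W$ still have distinct traces, and $t(P)$ is unchanged for $P\subseteq W$. As $4^t\ge|W|$, the number $t$ is large.

*Step 1: many large cells.* Put $M=t^7$ and $L=\lfloor|W|/(4t^8)\rfloor$, so that $L\ge|W|/t^9\ge\sqrt N$. We claim that for some $R_0$, at least $M$ of the $R_0$-cells of $W$ have size at least $L$.

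Suppose not, and add the positions to $R_0$ one by one. A cell splits into at most four parts, so in each step fewer than $4LM$ words pass from a cell of size at least $L$ to one of size less than $L$. Every word does so at some step. Hence $|W|<4LMt\le|W|$, a contradiction.

Keep exactly $M$ such cells. By the choice of $W$, each satisfies $t(P)\ge t\cdot t^{-9/180}=t^{0.95}$. Lemma 4.3 gives a graph $J$ with at least $2Mt^{0.9}$ edges. Write $J_P$ for the set of neighbours of $P$.

*Step 2: arbitrary relations on some positions.* Call a pair of positions, possibly equal, *poor* if they have fewer than $t^2$ common neighbours in $J$. Call a cell $P$ *clean* if $J_P$ contains no poor pair. At most $t^4$ cells are not clean, so the clean cells carry at least $Mt^{0.9}$ edges. By Cauchy–Schwarz,
$$\sum_{P,P'\text{ clean}}|J_P\cap J_{P'}|\ge (Mt^{0.9})^2/t=M^2t^{0.8}.$$
Thus some clean cell has a neighbourhood $R_1$ with $\sum_P|J_P\cap R_1|\ge Mt^{0.8}$. Call $P$ *useful* if $|J_P\cap R_1|\ge t^{0.8}/2$. There are at least $t^{6.8}/2$ useful cells.

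Every binary relation on $R_1$ is definable. Indeed, it has at most $t^2$ pairs and none is poor. We can assign distinct common neighbours to these pairs, and use two pointers from each assigned cell to the members of its pair.

*Step 3: arbitrary groups of cells.* Fix $Y\subseteq R_1$ of size $\lceil\sqrt t\,\rceil$. Some function $h:R_1\to Y$ maps $J_P\cap R_1$ onto $Y$ for every useful $P$, because a random function fails with probability at most
$$t^7|Y|\exp\bigl(-t^{0.8}/(2|Y|)\bigr)<1.$$
By Step 2, $h$ is definable. Composing it with pointers, we can define every partial function from useful cells to $Y$. Four such functions give $|Y|^4\ge t^2$ possible names. So any $t^2$ disjoint non-empty groups of useful cells can be merged into the cells of a new system.

*Step 4: arbitrary relations on enough positions.* While some pair of positions is separated by at least one but fewer than $t^4$ of the remaining useful cells, discard those cells. Each pair causes this at most once, so fewer than $t^6$ cells are lost. Let $W'$ be the union of the remaining ones. Then $|W'|\ge L\ge\sqrt N$.

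Let $R'$ contain one position from each $W'$-class. The words of $W'$ have distinct traces on $R'$, and any two positions of $R'$ are separated by at least $t^4$ useful cells. We can therefore greedily form $t^2$ disjoint groups, each containing a separating cell for every pair in $R'$.

Merge each group into a cell by Step 3. For the new system the graph $J(R')$ is complete bipartite. Two pointers now define any binary relation on $R'$.

*Step 5: hashing.* Let $j$ be the largest integer with $4^{4j}<|W'|$. A uniformly random affine map $\mathbb F^{R'}\to\mathbb F^{2j}$ sends the traces of $W'$ to pairwise independent uniform values. By Chebyshev's inequality, it misses a given value with probability at most $4^{2j}/|W'|$. Hence some affine map attains all $4^{2j}$ values on these traces, and so does its linear part $B$.

Since $2j\le|R'|$, we can index the rows of $B$ by positions of $R'$. Step 4 makes the entries of $B$ and a linear order on $R'$ definable. A formula can then evaluate any coordinate of the image of a word, by guessing the partial sums along the order.

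Choose one word for each value in $\mathbb F^j\times\mathbb F^j$. Equality of the first halves and equality of the second halves define a board of order $4^j\ge N^{1/8}/4\ge N^{1/9}$. □

*Proof (of Theorem 4.1).* Put $m=|R|$ and $L=\lceil n^{\eta/2}\rceil$. Take a set $Q$ of at least $m(n^\eta-1)$ words, disjoint from $R$. Call a cell *big* if it has at least $L$ words. Let $T$ be the maximum, over $R_0\subseteq R$, of the sum of $t(P)$ over the big $R_0$-cells. We first prove
$$|Q|=O(LT\log^2n).\tag{1}$$

Order the positions at random, and let $R_i$ consist of the first $i$. A word *drops* at step $i+1$ if its $R_i$-cell is big and its $R_{i+1}$-cell is not. Every word drops exactly once.

Put $d_0=m$ and $d_i=4m\ln n/i$ for $i\ge1$. Two words that differ in more than $d_i$ positions agree on $R_i$ with probability at most $n^{-4}$. So, except with probability $n^{-2}$, any two words in one $R_i$-cell differ in at most $d_i$ positions.

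Condition on such an $R_i$, and let $P$ be a big cell. If the column $A[P,r]$ is non-constant, then some two words of $P$ differ throughout the $P$-class of $r$. That class therefore has size at most $d_i$. It follows that at most $t(P)d_i$ positions split $P$. Each of them, if it comes next, makes fewer than $4L$ words of $P$ drop. The expected number of drops at step $i+1$ is thus at most $4LTd_i/(m-i)$.

The exceptional events contribute at most $m|Q|/n^2\le1$ in total. Summing over $i$ and using $m/(i(m-i))=1/i+1/(m-i)$ proves (1).

By (1), $T\ge mn^{\eta/3}$. Fix a system of big cells attaining $T$, and put $\sigma=n^{\eta/720}$. If one of its cells has $t(P)\le\sigma$, apply Lemma 4.4 to $P$ and one position from each $P$-class. This gives a board of order at least $n^{\eta/18}$.

Otherwise there are at most $T/\sigma$ cells. The graph $J$ of Lemma 4.3 then has at most $2T/\sigma$ vertices and $\Omega(T/\log n)$ edges. A graph of treewidth $w$ has at most $w$ edges per vertex, so $J$ has treewidth $\Omega(\sigma/\log n)$.

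By Theorem 2.2, $J$ has a subgraph of maximum degree 3 and treewidth at least $n^{a\eta/800}$. Directed from cells to positions, this subgraph is a union of three pointers, and so it is definable. Lemma 4.2 completes the proof. □

## 5 Small digraphs of large rank-width

Lemma 4.2 and Theorem 4.1 are useful only when the size of the digraph is polynomial in its width. Parity allows us to reach this situation from any digraph.

**Theorem 5.1.** *For every digraph $D$ and non-empty $Z\subseteq V(D)$ there is a C₂MSO₁-definable digraph $D'$ such that*

*a) $Z\subseteq V(D')\subseteq V(D)$ and $|V(D')|\le|Z|+|Z|^4$;*

*b) $\kappa_{D'}(X,Z\setminus X)\ge\kappa_D(X,Z\setminus X)$ for every $X\subseteq Z$.*

This is a dense counterpart of treewidth sparsification [2]. Our counting argument is modelled on the cut-covering lemma of Kratsch and Wahlström [16]. The definability of vertex-minors by means of parity is due to Courcelle and Oum [5].

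For $e\in V$ and $\theta\in\{0,1\}$, the *$\theta$-removal* of $e$ is the digraph on $V-e$ with off-diagonal entries
$$A[u,v]-\theta A[u,e]A[e,v].$$
For undirected graphs, these are deletion and local complementation followed by deletion [21]. Call $e\notin Z$ *essential* if each of its two removals decreases $\kappa(X,Z\setminus X)$ for some $X\subseteq Z$.

**Lemma 5.2.** *If $e$ is essential, then $V-e$ is the union of four sets $T$, each satisfying $\kappa(T+e,Z\setminus T)>\kappa(T,Z\setminus T)$.*

*Proof.* For each $\theta$, take a partition of $V-e$ witnessing the decrease under $\theta$-removal. Let $C_\theta$ be either of its sides; the two sides play symmetric roles because the removal is Hermitian. We show that $T=C_0\cap C_1$ is as required. The four choices of sides then cover $V-e$.

Fix $\theta$ and write $C=C_\theta$ and $C'=V\setminus(C+e)$. Put $M=A[C,C']$, $p=A[C,e]$ and $q=A[e,C']$. The matrix $A[C+e,C']$ has the same row space as $M-\theta pq$ together with the row $q$. Hence
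$$\operatorname{rank}(M-\theta pq)<\kappa(C\cap Z,Z\setminus C)\le\rho(C+e)\le\operatorname{rank}(M-\theta pq)+1.$$
This has two consequences:

1. $C+e$ has minimum cut-rank among all sets meeting $Z$ in $C\cap Z$.
2. $q$ is not in the row space of $M-\theta pq$.

We first show that $\rho(T+e)>\rho(T)$. Let $x$ be a row vector supported on $T+e$ such that $xA$ vanishes outside $T+e$, and put $y=(xA)_e$. For either $\theta$ we have $T\subseteq C$, so $x_CM+x_eq=0$ and $x_Cp=y$. Therefore
$$x_C(M-\theta pq)=-(x_e+\theta y)\,q.$$
By consequence 2, $x_e+\theta y=0$ for both values of $\theta$, so $x_e=y=0$. Thus the left kernel of $A[T+e,V\setminus(T+e)]$ embeds into that of $A[T,V\setminus T]$. The former matrix has one more row, and hence larger rank.

Now suppose that $\kappa(T+e,Z\setminus T)\le\kappa(T,Z\setminus T)$. Then some $S\supseteq T+e$ satisfies $S\cap Z=T\cap Z$ and $\rho(S)\le\rho(T)$. By consequence 1, $\rho(S\cup(C_0+e))\ge\rho(C_0+e)$. Submodularity gives $\rho(S')\le\rho(S)$ for $S'=S\cap(C_0+e)$.

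The same argument for $S'$ and $C_1+e$ gives $\rho(S'\cap(C_1+e))\le\rho(S')$. But this intersection is $T+e$. So $\rho(T+e)\le\rho(T)$, a contradiction. □

To count essential vertices, we represent $\kappa$ by a single matrix. The following is a case of the rank formula for mixed matrices [20]; the Appendix includes a proof.

**Lemma 5.5.** *Let $\Gamma=(A+\operatorname{diag}(\xi_v))^{-1}$, where the $\xi_v$ are independent indeterminates. Then $\operatorname{rank}\Gamma[S,Y]=\kappa(S,Y)$ for all disjoint $S,Y\subseteq V$.*

*Proof (of Theorem 5.1).* Associate with each vertex $v$ the vector $g_v=\Gamma[v,Z]$ over the field $\mathbb F(\xi)$. Let $e$ be essential, and let $T$ be one of its four sets. By Lemmas 5.2 and 5.5, $g_e$ is outside the span of $\{g_v:v\in T\}$, already on the coordinates $Z\setminus T$. So some linear form vanishes on that span but not at $g_e$.

The product $f_e$ of these four forms satisfies $f_e(g_e)\ne0$ and $f_e(g_v)=0$ for all $v\ne e$. The polynomials $f_e$ are therefore linearly independent. They are homogeneous of degree 4 in $|Z|$ variables, so there are at most $|Z|^4$ essential vertices.

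This bound holds in every digraph containing $Z$. While more than $|Z|^4$ vertices lie outside $Z$, we can thus remove one without decreasing any $\kappa(X,Z\setminus X)$. The final digraph $D'$ satisfies a) and b).

It remains to define $D'$ in $D$. Let $E$ be the set of vertices removed with $\theta=1$. There is a diagonal 0/1 matrix $I_0$ such that $B=A[E,E]+I_0$ is non-singular and the off-diagonal entries of $D'$ are
$$A[u,v]-A[u,E]\,B^{-1}A[E,v].\tag{2}$$
To see this, perform Gaussian elimination on $E$ in the order of removal. Each intermediate Schur complement is Hermitian, so its next diagonal entry is 0 or 1. Choose the corresponding entry of $I_0$ to make it 1. Off the diagonal, the elimination step is then exactly a 1-removal.

Store $V(D')$, $E$ and $I_0$ in labels. Given $u$ and $v$, a formula guesses $x\in\mathbb F^E$ as four sets, checks that $Bx=A[E,v]$, and evaluates (2). A sum in $\mathbb F$ is determined by the parities of the numbers of terms equal to $1$, $\omega$ and $\omega^2$. All of this is therefore expressible in C₂MSO₁. □

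## 6 Clique-width is an (almost) optimal powerful measure

We now show that a digraph with few traces is described by a definable sparse digraph, whose treewidth controls the rank-width. The sampling step is the usual ε-net argument [13].

**Lemma 6.1.** *For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for large $n$. Every digraph $D$ with at most $n$ vertices and $\mathrm{rw}(D)\ge n^\varepsilon$ has a definable board of order at least $n^\gamma$.*

*Proof.* Let $3\eta$ be the constant that Lemma 4.2 provides for $\varepsilon/2$. By Theorem 4.1, we may assume that every non-empty set $R$ carries fewer than $|R|n^\eta$ traces.

We construct sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_h$, stopping when $|V_h|\le n^{3\eta}$. Given a larger $V_i$, put each of its vertices into $S_i$ independently with probability $n^{-2\eta}$. With positive probability both of the following hold:

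- $|S_i|\le2n^{-2\eta}|V_i|$;
- any two vertices with the same trace on $S_i$ differ in at most $3n^{2\eta}\ln n$ positions of $V_i$.

Indeed, the first fails with probability at most $1/2$, and the second with probability at most $n^2\cdot n^{-3}$.

Let $V_{i+1}\subseteq V_i$ contain one representative for each trace on $S_i$ of a vertex of $V_i$. Let $p_i(u)$ be the representative of $u\in V_i$. Then $|V_{i+1}|\le2n^{-\eta}|V_i|$, so $h\le2/\eta$.

Define a digraph $H$ on $V$ as follows. Each $u\in V_i\setminus V_{i+1}$ has an arc to $p_i(u)$ and arcs to all $v\in V_i-u$ with $A[u,v]\ne A[p_i(u),v]$. All arcs within $V_h$ are present. The out-degrees are at most $n^{3\eta}$, and $H$ is definable from the boundedly many labels $V_i,S_i$. By Lemma 4.2, it suffices to show that $H$ has treewidth at least $n^{\varepsilon/2}$.

Consider a cut $(X,V\setminus X)$ whose crossing edges in $U(H)$ are covered by $\tau$ vertices. Let $\Pi$ be the diagonal 0/1 matrix of $X$. For a $V\times V$ matrix $M$ put
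$$\lambda(M)=\operatorname{rank}(\Pi M-M\Pi).$$
Both $\lambda(M+M')$ and $\lambda(MM')$ are at most $\lambda(M)+\lambda(M')$. Call $M$ *local* if its non-zero off-diagonal entries lie on edges of $U(H)$. In that case the non-zero entries of $\Pi M-M\Pi$ are covered by $\tau$ rows and $\tau$ columns, so $\lambda(M)\le2\tau$.

Let $A_i$ agree with $A$ on $V_i\times V_i$ and vanish elsewhere. Let $P_i$ have entry 1 at $(u,p_i(u))$ for $u\in V_i$ and vanish elsewhere. Put $\Delta_i=A_i-P_iA_i$. The matrices $P_i$, $\Delta_i$, their conjugate transposes, and $A_h$ are all local.

Since $A_i$ is Hermitian, $A_i=\Delta_i^*+A_iP_i^*$. Substituting this into $A_i=\Delta_i+P_iA_i$ gives
$$A_i=\Delta_i+P_i\Delta_i^*+P_iA_{i+1}P_i^*.$$
Hence $\lambda(A_i)\le10\tau+\lambda(A_{i+1})$, and so $\rho(X)\le\lambda(A)\le(10h+2)\tau$.

If $H$ has treewidth $w$, Proposition 2.3(b) now yields $n^\varepsilon\le(10h+2)(w+1)$. Thus $w\ge n^{\varepsilon/2}$ for large $n$. □

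We can now prove the main results.

**Theorem 6.2.** *For every $\varepsilon>0$ there are $\gamma>0$ and two MSO₁ formulas that define a board of order $\lceil n^\gamma\rceil$ in every sufficiently large $n$-vertex digraph of clique-width at least $n^\varepsilon$.*

*Proof.* By Proposition 2.3(a), some set of at most $\mathrm{rw}(D)$ vertices carries $N\ge n^\varepsilon/2$ traces. If $N\ge\mathrm{rw}(D)^{360}$, apply Lemma 4.4. Otherwise $\mathrm{rw}(D)\ge n^{\varepsilon/400}$, and Lemma 6.1 applies. □

**Theorem 6.3.** *There are a constant $c$ and two C₂MSO₁ formulas that, for every $k\ge2$, define a board of order $k$ in every digraph of clique-width at least $k^c$.*

*Proof.* Taking $c$ large ensures that $K=\mathrm{cw}(D)$ is large. If $K/2\ge\mathrm{rw}(D)^{360}$, then Proposition 2.3(a) and Lemma 4.4 give a board of order at least $(K/2)^{1/9}$.

Otherwise put $z=\mathrm{rw}(D)-1$, so that $z^4\ge K^{1/100}$. Theorem 2.1 provides a well-linked set $Z$ of size $z$. Let $D'$ be given by Theorem 5.1. It has at most $n:=2z^4$ vertices, and $Z$ is still well-linked in it. Hence $\mathrm{rw}(D')\ge z/3\ge n^{1/5}$.

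By Lemma 6.1 with $\varepsilon=1/5$, the digraph $D'$ has a definable board of order at least $K^{\gamma/100}$, for an absolute constant $\gamma$. Substituting the formulas that define $D'$ makes this board C₂MSO₁-definable in $D$. In both cases the order is at least $K^{1/c}$ once $c$ is large enough. □

For the algorithmic consequence we use two hypotheses on the circuit complexity of 3-colourability. Both concern all sufficiently large input lengths.

- **(H1)** For every $d$, we have $s(k)>k^d$ for all large $k$.
- **(H2)** For some $\alpha>0$, we have $s(k)\ge2^{k^\alpha}$ for all large $k$.

Both follow from the almost-everywhere form of the non-uniform Exponential Time Hypothesis.

**Theorem 6.4.** *Let $\mathcal C$ be any class of digraphs.*

*a) Under (H1), if $\mathcal C$ is tractable for MSO₁, then its $n$-vertex members have clique-width $n^{o(1)}$.*

*b) Under (H2), if $\mathcal C$ is tractable for C₂MSO₁, then its $n$-vertex members have clique-width $O((\log n)^{c/\alpha})$.*

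*In particular, let $\delta$ be a leaf-stable measure. On digraphs of bounded $\delta$, the conclusion of a) holds under (H1) if $\delta$ is powerful, and that of b) holds under (H2) if $\delta$ is parity-powerful.*

*Proof.* a) Otherwise, for some $\varepsilon>0$, arbitrarily large members have clique-width at least $n^\varepsilon$. Theorem 6.2 and Proposition 3.4 give $s(\lceil n^\gamma\rceil)\le n^{O(1)}$ for infinitely many $n$, contradicting (H1).

b) For $D\in\mathcal C$ put $k=\lfloor\mathrm{cw}(D)^{1/c}\rfloor$. We may assume that $k$ is large. Theorem 6.3 and Proposition 3.4 give $2^{k^\alpha}\le s(k)\le n^{O(1)}$, so $k=O((\log n)^{1/\alpha})$.

The last assertion follows from Proposition 3.2. □

Could the conclusion be strengthened to bounded clique-width? A padding construction in the spirit of [19] and [8, Theorem 6.6] shows that it cannot. Only the exponent in b) can be improved.

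**Proposition 6.5.** *There is a leaf-stable, parity-powerful measure $\delta$ such that, for infinitely many $n$, some $n$-vertex digraph with $\delta\le1$ has clique-width $\Omega(\log n)$.*

## 7 Conclusions

Clique-width polynomial in $k$ suffices to encode all $k$-vertex graphs by fixed formulas. Under (H2), a leaf-stable measure that supports the full meta-theorem of clique-width can therefore reach only digraphs of polylogarithmic clique-width. In this sense the candidate favoured in [8] is close to the best possible one.

Three questions are not settled here. First, without parity we obtain the bound $n^{o(1)}$ rather than a polylogarithmic one. Closing this gap would require a replacement for Theorem 5.1. Second, we do not know whether labels can be avoided for classes closed under induced subdigraphs. Third, our boards are definable structures, and we do not obtain a polynomial grid theorem for vertex-minors. Theorem 5.1 does reduce that problem to graphs whose rank-width is polynomial in their order.

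## Appendix

### Additions to Section 2

*Proof (of Proposition 2.3).* a) Root an optimal rank-decomposition at a subdivided edge. For the leaf set $X$ of a node, classify the vertices of $X$ by their traces on $V\setminus X$. Let $N$ be the largest number of classes at any node.

Build $D[X]$ bottom-up, with one clique-width label per class. Give the two children disjoint sets of $N$ labels. The arcs between their vertices depend only on the classes, so the usual operations insert them. Each class of $X$ is a union of classes of the children, so relabelling restores the invariant. Thus $\mathrm{cw}(D)\le2N$.

At a node with $N$ classes, choose a column basis $R$ of $A[X,V\setminus X]$. It has at most $\mathrm{rw}(D)$ elements, and distinct rows remain distinct on $R$.

b) Take a subcubic tree-decomposition of width $w$ in which each vertex has its own leaf whose bag contains it. Suppose an edge $uv$ of $G$ crosses the cut given by a tree edge $xy$. Some bag contains both $u$ and $v$, say on the side of the leaf of $u$. Then $v$ occurs on both sides, and so lies in the bag of $x$. That bag therefore covers all crossing edges. Finally, prune the unused leaves. □

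### Additions to Section 3

*Proof (of Proposition 3.2).* Number the possible combinations of labels $0,1,2,\dots$, and attach $i+2$ leaves to each vertex with combination $i$. The original vertices are now exactly those with at least two neighbours, and first-order formulas recover their labels. Each sentence about the labelled digraph thus translates into a sentence about the new unlabelled one. The latter digraph has linear size and bounded $\delta$, so the XP algorithm runs in polynomial time. □

*Proof (of Proposition 3.4).* Given a graph $G$ on $\{1,\dots,k\}$, add the labels $\{w_{ii}:1\le i\le k\}$ and $E=\{w_{ij}:ij\in E(G)\}$. Declare diagonal vertices $x,y$ adjacent if some member of $E$ lies in the row of $x$ and the column of $y$. This defines a copy of $G$. Hence one fixed sentence holds in the labelled digraph exactly when $G$ is 3-colourable.

Simulate the polynomial-time algorithm for this sentence by a circuit. Hard-wire the digraph and all labels except $E$. Each bit of $E$ is either constant or an adjacency bit of $G$. □

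### Additions to Section 5

*Proof (of Lemma 5.5).* Let $M$ be a matrix of rank $r$ with an entry that is an indeterminate occurring nowhere else. Let $r_1$, $r_2$ and $r_0$ be the ranks after deleting the row of this entry, its column, and both. A non-zero minor avoiding both extends to a non-zero minor using both, so $r\ge r_0+1$.

If $r_1=r$, the deleted row depends on the others, and hence $r_2=r_0<r$. Since $r_1,r_2\ge r-1$, we always have
$$r=1+\min(r_1,r_2).$$

Put $B=A+\operatorname{diag}(\xi_v)$ and $W=V\setminus(S\cup Y)$. Apply the identity successively to the entries $\xi_v$ with $v\in W$. This gives
$$\operatorname{rank}B[S\cup W,W\cup Y]=|W|+\min_{W_1\subseteq W}\operatorname{rank}A[S\cup W_1,(W\setminus W_1)\cup Y]=|W|+\kappa(S,Y).$$
The kernel of this submatrix therefore has dimension $|Y|-\kappa(S,Y)$. It consists of the vectors $x$ that vanish on $S$ and have $Bx$ supported on $Y$. The map $x\mapsto Bx$ identifies it with the kernel of $\Gamma[S,Y]$. Hence $\operatorname{rank}\Gamma[S,Y]=\kappa(S,Y)$. □

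### Additions to Section 6

*Proof (of Proposition 6.5).* Let $\mu$ be the number of edges of $U(D)$ outside a spanning forest, and put $\delta(D)=\lceil\mu/\log_2(n+1)\rceil$, where $n=|V(D)|$. Adding leaves does not increase $\delta$.

Fix a C₂MSO₁ sentence. Root the forest, and close the set of ends of the other $\mu$ edges under lowest common ancestors. This gives a set $T$ of $O(\mu)$ vertices. Every component of $U(D)-T$ has at most two neighbours in $T$. Grouping the components by these neighbours gives $O(\mu+1)$ forest pieces, each with at most two boundary vertices.

There are finitely many types of such pieces at the quantifier rank of the sentence. Types can be computed in linear time and are respected by gluing [3]. Replace each piece by a fixed representative of its type. The result has $O(\mu+1)$ vertices, so exhaustive evaluation takes time $2^{O(\mu+1)}=n^{O(\delta(D)+1)}$. Thus $\delta$ is parity-powerful.

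Finally, take a cubic expander on $t$ vertices and add isolated vertices until $n=2^t$. Then $\delta\le1$ and the treewidth is $\Omega(t)$. Since the degrees are bounded, the clique-width is also $\Omega(t)$ [12]. □
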